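\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\CNL}{CNL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\rb}{\bar\rho}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

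\title{Automorphy of residually dihedral representations without level lowering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the automorphy theorem of Thorne and Kalyanswamy for weight two representations of $G_F$, with $F$ totally real, whose reduction is induced from the quadratic subfield $K$ of $F(\zeta_p)/F$. We patch once, using only the usual Taylor--Wiles primes. A finite embedding problem and Hensel's lemma replace the Ramakrishna primes and the level lowering modulo $p^N$ of the earlier proof. The auxiliary hypothesis of the theorem is weakened to $K\neq F(\zeta_p)$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The main theorem}

Let $F$ be a totally real field, $p$ an odd prime, and $K$ the quadratic extension of $F$ inside $F(\zeta_p)$. When a residual representation $\rb$ of $G_F$ is induced from $G_K$, Taylor--Wiles primes cannot kill all of its dual Selmer group. We show that these primes are nevertheless enough to prove the following result.

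\begin{theorem}\label{main}
Suppose that the continuous representation $\rho:G_F\to\GL_2(\Qpb)$ has these properties:
\begin{itemize}
\item[(1)] It ramifies at only finitely many places.
\item[(2)] It is de Rham above $p$, with Hodge--Tate weights $\{0,1\}$ at every embedding $F\hookrightarrow\Qpb$.
\item[(3)] It is totally odd.
\item[(4)] Its reduction $\rb$ is absolutely irreducible, $\rb|_{G_{F(\zeta_p)}}$ is a sum of two distinct characters, and $K\neq F(\zeta_p)$.
\end{itemize}
Then $\rho\cong r_\iota(\pi)$ for an isomorphism $\iota:\Qpb\to\C$ and a weight $2$ cuspidal automorphic representation $\pi$ of $\GL_2(\A_F)$.
\end{theorem}

Under (4), $\rb$ is induced from a character of $G_K$. Let $\bar\gamma$ be the ratio of the two characters in $\rb|_{G_K}$, and let $\epsilon$ be the cyclotomic character. In place of $K\neq F(\zeta_p)$, Kalyanswamy \cite[Theorem 1.1]{Kal} assumes that
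\[F(\zeta_p)\not\subset K(\bar\gamma\bar\epsilon^{-1})\cap K(\bar\gamma\bar\epsilon).\]
The right side contains $K$, so Theorem \ref{main} contains his theorem. That theorem in turn contains the main theorem of Thorne \cite{Th16}, in which $K$ is totally real.

The proof in \cite{Th16,Kal} follows a method of Khare. For each $N$ it imposes Steinberg conditions at Ramakrishna primes, raises the level at those primes, and uses an $R=\mathbb T$ theorem to show that $\rho\bmod p^N$ is automorphic. It then removes these primes by a version of Mazur's principle modulo $p^N$, proved from the bad reduction of Shimura curves, and lets $N$ grow. Work of Khare and Thorne on the case where there are no such primes, using Wiles' numerical criterion and monodromy, is announced in \cite{Kal}. I have not seen that work.

Our proof leaves the dual Selmer group nonzero. We take a non-dihedral automorphic lift $\rho_0$ of $\rb$ and join it to $\rho$ inside the patched deformation space, in three steps.
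\begin{itemize}
\item[--] At the bad places, $\rho_0$ and $\rho$ already lie in a family over a local domain $(A,\fm)$. After a soluble base change, this local family comes from a global one with large image, up to any given finite order (Proposition \ref{family}).
\item[--] Because the image is large, Taylor--Wiles primes make the cokernel of the Jacobian matrix of the deformation equations along this family $\fm^e$-torsion. Here $e$ does not depend on the base change or on the order of approximation (Lemma \ref{jacobian} and Proposition \ref{primes}).
\item[--] Hensel's lemma turns the approximate family into an $A$-valued point of the patched ring. So $\rho$ lies on the unique component through $\rho_0$, and that component is automorphic (Theorem \ref{lifting}).
\end{itemize}
Thus there are no Ramakrishna primes, no level lowering and no automorphy modulo $p^N$. Besides Galois cohomology, we quote the standard ingredients of the Taylor--Wiles--Kisin method. Hida families and level raising modulo $p$ serve only to construct $\rho_0$. No result of \cite{Th16} or \cite{Kal}, and no automorphy lifting theorem, is used in the proof of Theorem \ref{main}.

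\subsection{Automorphy of elliptic curves}

With the weaker hypothesis (4), the split Cartan condition in \cite[Theorem 1.2]{Kal} can be dropped.

\begin{theorem}\label{curves}
If $F$ is totally real and $F\cap\Q(\zeta_7)=\Q$, then every elliptic curve over $F$ without an $F$-rational $7$-isogeny is modular.
\end{theorem}

\subsection{Acknowledgements}

The closest precedent for the method is Thorne's paper \cite{Th26}. It uses Hensel's lemma, with a constant unchanged by suitable base change, to put two representations on one component when they are congruent modulo a high power of $p$. The new step here is to work over $A$ and to produce the approximation from an embedding problem, so that a congruence modulo the maximal ideal suffices.

Using Taylor--Wiles primes up to bounded torsion goes back to Skinner and Wiles \cite{SW}; see also \cite{NT}, and \cite{FKP} for a related idea in lifting problems. Dotto and Thorne \cite{DT} also patch without killing the dual Selmer group, in the residually reducible case, using Steinberg primes and level lowering. Our embedding problem is solved in the manner of Scholz and Reichardt, and Lemma \ref{hensel} is a form of Tougeron's implicit function theorem. The known devices used to construct $\rho_0$ are credited where they occur.

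\section{Galois Theory}

\subsection{Global Deformation Problem}\label{setup}

Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $k$. Let $\CNL_\cO$ be the category of complete Noetherian local $\cO$-algebras with residue field $k$. Frobenius elements are geometric, $\epsilon$ has Hodge--Tate weight $-1$, and $q_v$ is the norm of $v$.

Fix $\rb:G_F\to\GL_2(k)$ satisfying (4), with $\det\rb=\bar\epsilon^{-1}$. The field $F(\rb)$ that it cuts out contains $\zeta_p$ and has degree prime to $p$ over $F$. \emph{All liftings are continuous and have determinant $\epsilon^{-1}$.} Let $S$ be a finite set of finite places containing those above $p$. We assume that $\rb$ is unramified outside $S$ and trivial on $G_{F_v}$ for $v\in S$. To each $v\in S$ we attach one of the following \emph{types} of representation of $G_{F_v}$ over $\Qpb$; the last two are allowed only for $v\mid p$.
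\begin{itemize}
\item \emph{Steinberg}: conjugate to $\sm{1}{*}{0}{\epsilon^{-1}}$.
\item \emph{Ordinary}: crystalline of weights $\{0,1\}$, with a stable unramified line.
\item \emph{Non-ordinary}: crystalline of weights $\{0,1\}$, with no such line.
\end{itemize}
Let $\Sigma\subset S$ be the set of places of Steinberg type.

Let $R_v^\square$ be the universal lifting ring of $\rb|_{G_{F_v}}$. For $v\in S$ it has an $\cO$-flat, geometrically integral quotient $R_v$ whose $\Qpb$-points are the liftings of the chosen type. The generic fibre of $R_v$ is formally smooth, of dimension $3+[F_v:\Q_p]$ if $v\mid p$ and $3$ otherwise. See \cite[Corollaries 2.5.16 and 2.6.7]{Kis09}, \cite{Gee06} and \cite[\S3.2]{KW}; the statements are collected, in the dual normalization, in \cite[\S2]{Sno}. Put
\[L=\widehat{\bigotimes}_{v\in S}R_v^\square,\qquad B=\widehat{\bigotimes}_{v\in S}R_v .\]
Then $B$ is an $\cO$-flat domain, $B[1/p]$ is regular (see \cite[\S3.4]{Kis09}), and
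\begin{equation}\label{dimB}\dim B=1+3\#S+[F:\Q].\end{equation}
A local lifting over $A\in\CNL_\cO$ \emph{has the chosen type} if $R_v^\square\to A$ factors through $R_v$. If $A$ is an $\cO$-flat domain, this can be tested on $\Qpb$-points, so it is invariant under conjugation by $\GL_2(A)$.

There is always a totally real soluble Galois extension of $F$ that has prescribed finite Galois completions at finitely many finite places and is linearly disjoint from a given finite extension \cite[Lemma 4.1.2]{CHT}. By a \emph{base change} we mean passing to a tower of such extensions, linearly disjoint from $F(\rb,\zeta_p)$. This preserves (4). We then replace $S$ by the set of places above it, each with the type of the place below.

A \emph{Taylor--Wiles set of level $N$} is a finite ordered set $Q$ of places $v\notin S$ for which $q_v\equiv1\bmod p^N$ and $\rb(\Frob_v)$ has distinct eigenvalues, together with a choice of one eigenvalue. Let $\Delta_v$ be the $p$-part of the multiplicative group of the residue field, and put $\Delta_Q=\prod_{v\in Q}\Delta_v$. For $v\in Q$, the ring $R_v^\square$ is a power series ring in three variables over $\cO[\Delta_v]$, and the augmentation ideal cuts out the unramified liftings \cite[\S3]{Gee22}.

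Let $R_Q^{\rm univ}$ be the universal deformation ring of $\rb$ as a representation of $G_{F,S\cup Q}$, and let $R_Q$ be its version framed at $S\cup Q$. Thus $R_Q$ classifies tuples $(r,(\beta_v)_{v\in S\cup Q})$ up to the equivalence $(r,(\beta_v))\sim(grg^{-1},(g\beta_v))$, where the matrices $g$ and $\beta_v$ reduce to $1$. It is a power series ring over $R_Q^{\rm univ}$ in $4\#(S\cup Q)-1$ variables. The liftings $\beta_v^{-1}r|_{G_{F_v}}\beta_v$ make it an algebra over $\widehat\bigotimes_{v\in S\cup Q}R_v^\square$.

We use the standard presentation over this ring \cite[\S4.1]{Kis07}: if $g$ is the minimal number of generators, then $g-\#(S\cup Q)+1+[F:\Q]$ relations suffice. This requires $H^0(F,\ad^0\rb(1))=0$, which follows from Lemma \ref{factors} below. A class that is locally trivial at $Q$ is unramified there, so $g\le\dim_k H^1(G_{F,S},\ad^0\rb)+4\#(S\cup Q)$. Write $Q=\{v_1,\dots,v_q\}$. After adding redundant variables and relations, we obtain
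\begin{equation}\label{pres}
R_Q=P\big/\big(f_1,\dots,f_m,\ (1+Z_i)^{\#\Delta_{v_i}}-1\ (1\le i\le q)\big),\qquad P=L[[Z_1,\dots,Z_n]].
\end{equation}
Here $1+Z_i$ maps to a generator of $\Delta_{v_i}$ for $i\le q$, the integers $m,n$ depend on $Q$ only through $q$, and
\begin{equation}\label{count}n-m=\#S+5q-1-[F:\Q].\end{equation}
We write $df$ for the $m\times n$ matrix $(\partial f_i/\partial Z_j)$.

\subsection{Galois Cohomology}

Put $X=\ad^0\rb$. For a finite Galois module $W$ of $p$-power order, put $W^*=\Hom(W,\mu_{p^\infty})$. The trace pairing gives $X^*\cong X(1)$.

\begin{lemma}\label{factors}
The $\F_p[G_F]$-modules $X(1)$ and $\ad\rb$ have no simple subquotient in common.
\end{lemma}
\begin{proof}
Tensor over $\F_p$ with $\overline{\F}_p$ and restrict to $G_K$. A common subquotient gives $\bar\epsilon|_{G_K}=\bar\gamma^{a-b}$, where each of $a,b$ is $0$ or of the form $\pm p^i$. Conjugation by an element outside $G_K$ inverts $\bar\gamma$ and fixes $\bar\epsilon$, so $\bar\epsilon^2=1$ on $G_K$. Since $K\ne F(\zeta_p)$, the cyclic extension $F(\zeta_p)/F$ has degree $4$. Hence $G_K$ contains a complex conjugation $c$. As $\bar\epsilon(c)=\bar\gamma(c)=-1$, the integer $a-b$ is odd, and so it has the form $\pm p^i$. Then $\bar\gamma$ is trivial on $G_{F(\zeta_p)}$, contrary to (4).
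\end{proof}

\begin{lemma}\label{hasse}
The map $H^2(F,X)\to\prod_vH^2(F_v,X)$ is injective. For every finite set $T$ of places, the map $H^1(F,X)\to\prod_{v\in T}H^1(F_v,X)$ is surjective.
\end{lemma}
\begin{proof}
Since $[F(\rb):F]$ is prime to $p$, the module $X$ is a direct summand of the module induced from its restriction to $G_{F(\rb)}$. That restriction is a sum of copies of $\mu_p$. By Shapiro's lemma it suffices to treat $\mu_p$ over $F(\rb)$. There the assertions are the Hasse principle for the Brauer group and weak approximation.
\end{proof}

For a lifting $r:G_{F,S}\to\GL_2(\bar A)$, with $\bar A\in\CNL_\cO$ Artinian, define the dual Selmer group
\[D_Q(r)=\ker\Big(H^1(G_{F,S},(\ad^0r)^*)\to\prod_{v\in Q}H^1(F_v,(\ad^0r)^*)\Big).\]

\begin{lemma}\label{jacobian}
Let $Q$ have level $N$, where $p^N\bar A=0$, and let $P\to R_Q\to\bar A$ classify $(r,(1))$. Then the cokernel of $df:\bar A^n\to\bar A^m$ has order $\#D_Q(r)$.
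\end{lemma}
\begin{proof}
Put $W=\ad^0r$ and $a=\#\bar A$. We have $H^0(F,W)=0$ by absolute irreducibility, and $H^0(F,W^*)=0$ by Lemma \ref{factors}. Let $\mathrm{Sel}\subset H^1(G_{F,S\cup Q},W)$ be the group of classes that are locally trivial at $S$. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} reads
\[\frac{\#\mathrm{Sel}}{\#D_Q(r)}=\prod_{v\in Q}\frac{\#H^1(F_v,W)}{\#H^0(F_v,W)}\prod_{v\in S\text{ or }v\mid\infty}\frac1{\#H^0(F_v,W)}
=\frac{a^{q-[F:\Q]}}{\prod_{v\in S}\#H^0(F_v,W)}.\]
Indeed, the factor at $v\in Q$ is $\#H^0(F_v,W^*)=a$, and oddness gives the factor $a^{-1}$ at each real place.

The last $q$ relations in \eqref{pres} have zero derivative in $\bar A$. So $\ker df$ is in bijection with the set of $L$-algebra maps $R_Q\to\bar A[\delta]/(\delta^2)$ lifting the given one. These are the tuples $((1+\delta\varphi)r,(1+\delta b_v))$ modulo the free action of $1+\delta M_2(\bar A)$. Here $\varphi$ is a cocycle with values in $W$, each $b_v$ lies in $M_2(\bar A)$, and $\varphi(\sigma)=b_v-\sigma b_v$ for $v\in S$ and $\sigma\in G_{F_v}$.

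There are $a^3\#\mathrm{Sel}$ choices of $\varphi$. Given $\varphi$, there are $a\cdot\#H^0(F_v,W)$ choices of $b_v$ for $v\in S$, and $a^4$ choices for $v\in Q$. Dividing by $a^4$ and using \eqref{count}, we find $\#\ker df=a^{n-m}\#D_Q(r)$. This is equivalent to the assertion.
\end{proof}

\subsection{An Approximate Family}\label{approx}

Call an irreducible two-dimensional representation over $\Qpb$ \emph{dihedral} if it is induced from a character. This happens exactly when its $\ad^0$ is reducible. Let $\rho_0,\rho_1:G_{F,S}\to\GL_2(\cO)$ be non-dihedral liftings of $\rb$, both of the chosen type at every $v\in S$.

Put $A=B[[t]]$, with maximal ideal $\fm$. The local restrictions of $\rho_i$ define a map $B\to\cO$. Extend it to $x_i:A\to\cO$ by $x_0(t)=0$ and $x_1(t)=\varpi$. Let $I=\ker x_0\cap\ker x_1$. Then $A/I=\cO\times_k\cO$, so we have a lifting
\[\varrho=(\rho_0,\rho_1):G_{F,S}\to\GL_2(A/I).\]
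Define
\[\Gamma=\{g\in\GL_2(A):\ \det g\in\cO^\times,\ \ g\bmod I\in\varrho(G_F)\}.\]
This is an extension of $\varrho(G_F)$ by $\ker(\SL_2(A)\to\SL_2(A/I))$, and it surjects onto $\rb(G_F)$ with pro-$p$ kernel. By (4), some element of $\rb(G_{F(\zeta_p)})$ has distinct eigenvalues. Lift it to an element $s\in\Gamma$ of finite order prime to $p$. Then $\det s=1$. The matrix $h=s-s^{-1}$ lies in $\fsl(A)$, commutes with $s$, and is nonzero modulo $\fm$.

\begin{lemma}\label{exponent}
There is an integer $e\ge1$ such that $\fm^e\fsl(A)\subset\sum_{g\in\Gamma}A\,ghg^{-1}$.
\end{lemma}
\begin{proof}
We must show that the quotient of $\fsl(A)$ by the sum is supported at $\fm$. It suffices to show that $\Gamma$ acts irreducibly on $\fsl(\kappa)$ whenever $\kappa$ is the residue field of a prime $\fq\neq\fm$. If $\fq\supset I$, then $\fq=\ker x_i$ for some $i$, and this holds because $\rho_i$ is not dihedral.

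Otherwise choose $a\in I\smallsetminus\fq$. Then $\Gamma$ contains $\sm1a01$ and $\sm10a1$. As $p$ is odd, each acts on $\fsl(\kappa)$ with a single Jordan block. The only proper nonzero subspaces stable under the first are those of the upper triangular and the strictly upper triangular matrices. Neither is stable under the second.
\end{proof}

\emph{From now on $A$, $I$, $\Gamma$, $s$ and $e$ stay fixed, even when $F$ is changed.}

\begin{proposition}\label{family}
Let $J\subset I$ be an ideal of $A$ with $I/J$ finite. After a base change in which $S$ splits completely, $\varrho$ has a lifting $r:G_{F,S}\to\GL_2(A/J)$ such that:
\begin{itemize}
\item[(a)] $r(G_F)$ is the image of $\Gamma$ in $\GL_2(A/J)$;
\item[(b)] for each $v\in S$, $r|_{G_{F_v}}$ lifts to a representation over $A$ of the chosen type.
\end{itemize}
\end{proposition}
\begin{proof}
We induct on the length of $I/J$. If $J=I$, take $r=\varrho$; the universal liftings over the rings $R_v$ give (b). Otherwise choose an ideal $J'$ with $J\subset J'\subset I$ and $J'/J\cong k$, and assume that $r'$ has been constructed for $J'$. The kernel of $\SL_2(A/J)\to\SL_2(A/J')$ is $X$, so the obstruction to lifting $r'$ to $A/J$ lies in $H^2(F,X)$. It vanishes at $S$ by (b), at the other finite places because $r'$ is unramified, and at the real places because $p$ is odd. By Lemma \ref{hasse}, a lifting $r:G_F\to\GL_2(A/J)$ exists.

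We now prescribe some local liftings of $r'$. At $v\in S$, take the one supplied by (b). For each element $x$ of an $\F_p$-basis of $X$, choose a different place $u\notin S$ that splits completely in $F(\rb)$. Since $q_u\equiv1\bmod p$, there is a homomorphism $G_{F_u}\to\F_px$ that is surjective on inertia. At $u$, take the product of this homomorphism and an unramified lifting.

At all these places the action on $X$ is trivial, so the prescribed lifting differs from $r$ by an element of $\Hom(G_{F_v},X)=H^1(F_v,X)$. By Lemma \ref{hasse}, we can multiply $r$ by a global cocycle so that it equals the prescribed lifting at each of them. Then (b) holds. The image of $r$ contains $X$, so (a) holds as well.

It remains to remove the ramification outside $S$. There each inertia group has image in the finite group $X$. Since $X$ injects into $\GL_2(A/(J+\fm^j))$ for large $j$, this image is trivial at almost all places. So a base change in which $S$ splits completely removes this ramification. The group $r(G_F)$ is an extension of a closed subgroup of $\GL_2(\cO)^2$ by a finite group. It is therefore a compact $p$-adic Lie group, and its Frattini subgroup is open. We preserve (a) by taking the base change linearly disjoint from the field cut out by the Frattini quotient. The new decomposition groups at $S$ are conjugates of the old ones, so (b) is also preserved.
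\end{proof}

\subsection{Existence of Auxiliary Primes}

Let $r$ be as in Proposition \ref{family}, with $J\subset\fm^{e+1}$. For $j\le e+1$ write $r_j=r\bmod\fm^j$.

\begin{proposition}\label{primes}
There is an integer $q$ such that, for every $N>e$, some Taylor--Wiles set $Q$ of level $N$ and size $q$ satisfies $\#D_Q(r_{e+1})\le\#D_Q(r_e)$.
\end{proposition}
\begin{proof}
Put $W=\ad^0r_{e+1}$ and $V=W^*$. Let $V'=(\ad^0r_e)^*\subset V$ be the annihilator of $\fm^eW$. We take $q=\#H^1(G_{F,S},V)$.

Let $F_N$ be the field cut out by $r_{e+1}$ and $\mu_{p^N}$, and let $\Pi=\Gal(F_N/F(\rb))$. The congruence filtration shows that the $p$-group $\Pi$ has a $G_F$-stable filtration whose graded pieces are simple subquotients of $\ad\rb$. If $Y$ is a simple subquotient of $V$, and hence of $X(1)$, then Lemma \ref{factors} gives $H^1(F_N/F,Y)=\Hom(\Pi,Y)^{G_F}=0$. It follows that $H^1(F_N/F,V/V')=0$.

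By (a), there is $\sigma\in G_F$ with $r(\sigma)=s\bmod J$. Taking determinants gives $\epsilon(\sigma)=1$. We will only use places $v\notin S$ whose Frobenius in $\Gal(F_N/F)$ is conjugate to $\sigma$. Any finite set of these is a Taylor--Wiles set of level $N$.

Suppose that $[\varphi]\in H^1(G_{F,S},V)$ does not come from $H^1(G_{F,S},V')$. By inflation--restriction for $V/V'$, the $G_F$-stable subgroup $\varphi(G_{F_N})$ of $V$ is not contained in $V'$. By (a) and Lemma \ref{exponent}, it cannot annihilate the submodule $Ah$ of $W$. Choose $\tau\in G_{F_N}$ such that $\varphi(\tau)$ is nontrivial on $Ah$. Since $\varphi(\tau\sigma)=\varphi(\tau)+\varphi(\sigma)$, there is $\sigma'\in\{\sigma,\tau\sigma\}$ such that $\varphi(\sigma')$ is nontrivial on $Ah$. Every element of $(\sigma'-1)V$ is trivial on $Ah$. So Chebotarev's theorem gives infinitely many places of the allowed kind at which $[\varphi]$ is locally nonzero.

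Choose one place for each such class, and add more to make a set $Q$ of size $q$. Every element of $D_Q(r_{e+1})$ now comes from $H^1(G_{F,S},V')$. For $v\in Q$, the group $G_{F_v}$ acts on $V$ through a group of order prime to $p$. Hence $H^0(F_v,V)\to H^0(F_v,V/V')$ is surjective, and $H^1(F_v,V')\to H^1(F_v,V)$ is injective. Thus $D_Q(r_e)\to D_Q(r_{e+1})$ is surjective.
\end{proof}

\subsection{Correcting the Family}

\begin{lemma}\label{hensel}
Let $f\in A[[Z_1,\dots,Z_n]]^m$, and let $a\in A^n$ have entries in $\fm$. Suppose that $f(a)\equiv0\bmod I\fm^{2e}$ and that $\fm^e$ kills the cokernel of $df(a):A^n\to A^m$. Then $f$ has a zero congruent to $a$ modulo $I$.
\end{lemma}
\begin{proof}
Suppose that $f(a)\equiv0\bmod I^j\fm^{2e}$ for some $j\geq1$. We can solve $df(a)b=-f(a)$ with $b\equiv0\bmod I^j\fm^e$. By Taylor expansion, $f(a+b)\equiv0\bmod I^{2j}\fm^{2e}$. Also $df(a+b)\equiv df(a)\bmod\fm^{e+1}$, so $\fm^e$ kills the cokernel of $df(a+b)$ by Nakayama's lemma. Iterate, starting from $j=1$, and take the limit.
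\end{proof}

\section{The Main Theorem}

Fix $\iota$. Every $\pi$ below is a cuspidal automorphic representation of $\GL_2(\A_F)$ of weight $2$. We use the representations $r_\iota(\pi)$ and their local--global compatibility at all finite places, normalized as in \cite[\S2]{Th16}. We also use soluble base change and descent \cite{Lan}: if $F'/F$ is totally real and soluble and $\rho|_{G_{F'}}$ is irreducible, then $\rho$ is automorphic of weight $2$ if and only if $\rho|_{G_{F'}}$ is.

Keep the setting of \S\ref{setup}. We say that $\pi$ \emph{lifts} $\rb$ if its central character is trivial and $r_\iota(\pi)$ reduces to $\rb$. For such $\pi$ and $v\in S$, the triviality of $\rb|_{G_{F_v}}$ has two consequences. If $\pi_v$ is a twist of the Steinberg representation, then the twist is trivial and $r_\iota(\pi)$ has Steinberg type at $v$. If $v\mid p$ and $\pi_v$ is unramified, then $r_\iota(\pi)$ has ordinary or non-ordinary type, and the eigenvalue of $T_v$ reduces to $1$ or $0$ respectively (see \cite[\S3.4]{Kis09}).

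Let $D$ be a totally definite quaternion algebra over $F$. A \emph{form of level $U$} is an $\cO$-valued function on the finite set
\[D^\times\backslash(D\otimes_F\A_F^\infty)^\times/(\A_F^\infty)^\times U .\]
The stabilizers attached to these double cosets are finite subgroups of $D^\times/F^\times$. Their orders are prime to $p$, since an element of order $p$ would force $\zeta_p+\zeta_p^{-1}\in F$, contrary to (4).

Suppose that $[F:\Q]$ and $\#\Sigma$ are even, and let $D$ have $\Sigma$ as its set of finite ramified places. Given a Taylor--Wiles set $Q$, take $U$ maximal outside $Q$. At $v\in Q$, take the matrices whose reduction is $\sm a*0d$ with $a/d$ of order prime to $p$. Let $H_Q$ be the localization of the forms of this level at the ideal generated by
\begin{itemize}
\item $\varpi$ and the operators $T_w-\tr\rb(\Frob_w)$ for $w\notin S\cup Q$;
\item $T_v-1$ at the places of ordinary type, and $T_v$ at those of non-ordinary type;
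\item $U_v$ minus the chosen eigenvalue, for $v\in Q$.
\end{itemize}
Then $R_Q^{\rm univ}$ acts on $H_Q$ through a reduced $\cO$-flat Hecke algebra, whose $\Qpb$-points are representations $r_\iota(\pi)$ of the chosen types. In particular $L$ acts on $H_Q\otimes_{R_Q^{\rm univ}}R_Q$ through $B$. Moreover,
\begin{equation}\label{free}
H_Q\text{ is finite free over }\cO[\Delta_Q],\qquad H_Q\otimes_{\cO[\Delta_Q]}\cO\cong H_\emptyset\ \text{ as $R_Q^{\rm univ}$-modules}.
\end{equation}
For these standard facts see \cite[\S2]{Tay06}, \cite[\S7]{KW} or \cite[\S5]{Gee22}. They use the absolute irreducibility of $\rb$ and the condition on stabilizers, but not the irreducibility of $\rb|_{G_{F(\zeta_p)}}$.

\begin{theorem}\label{lifting}
Suppose that $[F:\Q]$ and $\#\Sigma$ are even. Let $\rho_0,\rho_1:G_{F,S}\to\GL_2(\cO)$ be non-dihedral liftings of $\rb$ of the chosen types. Suppose that $\rho_0\cong r_\iota(\pi)$, where $\pi$ is Steinberg at $\Sigma$ and unramified at the other finite places. Then $\rho_1$ is automorphic of weight $2$.
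\end{theorem}
\begin{proof}
Construct $A$, $I$ and $e$ as in \S\ref{approx}, and apply Proposition \ref{family} with $J=I\fm^{2e}$. The base change preserves the hypotheses, and it suffices to prove the conclusion over the new field. From now on $F$, $S$, $L$ and $B$ refer to that field. The local liftings in (b) make $A$ a $B$-algebra. Choose $q$, and sets $Q_N$ for $N>e$, by Proposition \ref{primes}.

\medskip\emph{Patching.} The $L$-algebra $R_0=R_{Q_N}/(Z_1,\dots,Z_q)$ is independent of $N$: it classifies liftings to $G_{F,S}$ with framings indexed by $S\sqcup\{1,\dots,q\}$. The tuple $(r,(1))$ defines an $L$-algebra map $\xi:R_0\to A/J$. Write $R_0=R_\emptyset^{\rm univ}[[Y_1,\dots,Y_l]]$, where $l=4(\#S+q)-1$, and put
\[M_0=H_\emptyset[[Y_1,\dots,Y_l]],\qquad \Lambda=\cO[[Z_1,\dots,Z_q,Y_1,\dots,Y_l]].\]
By \eqref{dimB} and \eqref{count},
\begin{equation}\label{dims}\dim\Lambda=4\#S+5q=\dim B+n-m.\end{equation}

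For each $N$, the presentation \eqref{pres} gives a tuple $f^{(N)}\in P^m$ and a surjection $\phi_N:P\to R_0$. Choose lifts $Y_i^{(N)}\in P$ of the $Y_i$. By \eqref{free}, these make $H_{Q_N}\otimes_{R_{Q_N}^{\rm univ}}R_{Q_N}$ free of rank $d=\operatorname{rank}_\cO H_\emptyset$ over a quotient $\Lambda/\mathfrak b_N$, where $\mathfrak b_N\subset\fm_\Lambda^N$. In a basis lifting a fixed basis of $H_\emptyset$, the action of $P$ is a homomorphism $\theta_N:P\to M_d(\Lambda/\mathfrak b_N)$.

Modulo a fixed power of the maximal ideals of $P$, $R_0$ and $\Lambda$, there are only finitely many possibilities for $(f^{(N)},Y_i^{(N)},\phi_N,\theta_N)$. So these data converge along a subsequence. In the limit we obtain a tuple $f\in P^m$, a surjection of $L$-algebras $\phi:P\to R_0$ killing $f$ and $Z_1,\dots,Z_q$, and a module $M_\infty=\Lambda^d$ over
\[R_\infty=B[[Z_1,\dots,Z_n]]/(f_1,\dots,f_m).\]
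The action of $\Lambda$ factors through $R_\infty$. Also $M_\infty/(Z_1,\dots,Z_q)M_\infty\cong M_0$, where $P$ acts on $M_0$ through $\phi$.

For $i=0,1$, the map $x_i\xi\phi:P\to\cO$ factors through $R_\infty$. Let $\fq_i\subset R_\infty$ be its kernel. Since $\fq_i$ contains $Z_1,\dots,Z_q$, it lies in the support of $M_\infty$ if and only if $\rho_i$ lies in the support of $H_\emptyset$. This holds for $i=0$ by the Jacquet--Langlands correspondence. We must prove it for $i=1$.

\medskip\emph{Joining the two points.} Choose $a\in A^n$ lifting $(\xi\phi(Z_j))_j$. Then $f(a)\equiv0\bmod I\fm^{2e}$. Let $C$ be the cokernel of $df(a)$. For large $N$ in our subsequence, $df(a)$ and $\xi\phi_N(df^{(N)})$ agree modulo $\fm^{e+1}$. Lemma \ref{jacobian} and the choice of $Q_N$ therefore give
\[\#(C/\fm^{e+1}C)=\#D_{Q_N}(r_{e+1})\le\#D_{Q_N}(r_e)=\#(C/\fm^eC).\]
So $\fm^eC=\fm^{e+1}C$, and hence $\fm^eC=0$. Lemma \ref{hensel} now gives a $B$-algebra map $R_\infty\to A$ that agrees with $\xi\phi$ modulo $I$. As $A$ is a domain, its kernel is a prime $\mathfrak P\subset\fq_0\cap\fq_1$.

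\medskip\emph{Conclusion.} The ring $B[[Z_1,\dots,Z_n]]$ is regular at the point $\fq_0$, because $B[1/p]$ is regular. The matrix $df$ has rank $m$ there, because $\varpi^eC=0$. So $(R_\infty)_{\fq_0}$ is regular, of dimension $\dim\Lambda-1$ by \eqref{dims}.

Let $\fq\subset\fq_0$ be a minimal prime of the support of $M_\infty$. Then $R_\infty/\fq$ embeds in $M_\infty=\Lambda^d$, so it is a complete local domain of dimension $\dim\Lambda$. Its localization at $\fq_0$ has dimension $\dim\Lambda-1$. Hence $\fq$ is the unique minimal prime of $R_\infty$ contained in $\fq_0$. It follows that $\fq\subset\mathfrak P\subset\fq_1$, so $\fq_1$ is in the support of $M_\infty$.
\end{proof}

It remains to supply $\rho_0$. Apart from the care needed to make it non-dihedral, this is the usual preparation for a lifting theorem; compare \cite[\S3.5]{Kis09} and \cite[\S5.1]{All}.

\begin{proposition}\label{residual}
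In the setting of \S\ref{setup}, there is a base change after which $[F:\Q]$ and $\#\Sigma$ are even and $\rb$ has a lift $\pi$ with the following properties. It is Steinberg at $\Sigma$ and unramified at the other finite places, and $r_\iota(\pi)$ is non-dihedral and of the chosen types.
\end{proposition}
\begin{proof}
Since its Hodge--Tate weights are distinct, $r_\iota(\pi)$ is non-dihedral if and only if its projective image is Zariski dense in $\PGL_2$. This property survives twisting and base change. It holds if $\pi$ is Steinberg somewhere. Note also that a quadratic extension from which a lift of $\rb$ is induced must lie in $F(\rb)$.

For $T\subset S$, a \emph{$T$-lift} will mean a lift $\pi$ of $\rb$ that is Steinberg at $T$, unramified at the other finite places, and ordinary at the $p$-adic places outside $T$.

\medskip\emph{Step 1: an $\emptyset$-lift.} We use Hida theory in the following form \cite[Theorem 3]{Wil}. Let $g$ be a cuspidal Hilbert newform of parallel weight at least $1$, ordinary above $p$ and unramified at the other finite places. After enlarging $\cO$, there are a domain $\mathbb I\in\CNL_\cO$, finite over a power series ring in one variable over $\cO$, and elements $a_w\in\mathbb I$ for $w\nmid p$, as follows. At one $\Qpb$-point the $a_w$ give the Hecke eigenvalues of $g$. At infinitely many they give those of an ordinary weight $2$ newform, unramified outside $p$, whose central character is ramified at every $v\mid p$. These last forms are principal series above $p$.

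If the eigenvalues of $g$ reduce to those of $\rb$, the central characters of these weight $2$ forms have $p$-power order. Each form then yields an $\emptyset$-lift after a twist of $p$-power order and a base change. Now $\rb$ is induced from a character of $G_K$. Inducing the Teichm\"uller lift of that character gives a totally odd Artin representation, unramified at all finite places. Take $g$ to be the corresponding theta series of weight $1$. We obtain an $\emptyset$-lift, and we may assume that $[F:\Q]$ is even.

\medskip\emph{Step 2: level raising.} If there is a $T$-lift $\pi$ with $\#T$ even, and $v\in S\smallsetminus T$, then there is a $(T\cup\{v\})$-lift. We recall the argument of Ribet and Taylor (see \cite[\S3.1]{Kis09}), since we allow $v\mid p$.

Let $D$ be ramified at $T$ and infinity. Let $H$ be the forms of maximal level, and $H'$ those with Iwahori level at $v$. Localize both at the reductions of the eigenvalues on $\pi$ of all $T_w$ with $w\notin T\cup\{v\}$. The degeneracy map $i:H^2\to H'$ is injective modulo $\varpi$. Indeed, the components of an element of the kernel are invariant under $\SL_2(F_v)$. By strong approximation they factor through the reduced norm, so they vanish because $\rb$ is absolutely irreducible.

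If there were no $(T\cup\{v\})$-lift, then $H^2$ and $H'$ would have equal ranks, and $i$ would be an isomorphism. The natural pairings are perfect, as the stabilizers have order prime to $p$. So
\[i^*i=\begin{pmatrix}q_v+1&T_v\\T_v&q_v+1\end{pmatrix}\]
would be invertible. But the eigenvalue of $T_v$ on $\pi$ is congruent to $q_v+1$: both reduce to $2$ if $v\nmid p$, and to $1$ if $v\mid p$. This is a contradiction.

\medskip\emph{Step 3: a non-dihedral $\emptyset$-lift.} Apply Step 2 to the $\emptyset$-lift at one place above $p$. The resulting form $g$ is ordinary and non-dihedral. For each quadratic extension of $F$ in $F(\rb)$, choose an inert place $w\nmid p$ at which $g$ has nonzero eigenvalue. In the Hida family through $g$, the product of these $a_w$ is nonzero, so it vanishes at only finitely many points. Hence one of the weight $2$ specializations described in Step 1 is non-dihedral. After a twist and a base change, it gives a non-dihedral $\emptyset$-lift.

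\medskip\emph{Step 4: the Steinberg places.} Apply Step 2 to the places of $\Sigma$, one at a time. As in \cite[\S3.5]{Kis09}, follow each application by a quadratic base change in which the places already treated split and the remaining places of $\Sigma$ are inert. This keeps $\#T$ even, while the number of remaining places drops by one each time. We end with a non-dihedral $\Sigma$-lift $\pi$, with $\#\Sigma$ even.

\medskip\emph{Step 5: the non-ordinary places.} If there are none, we are done. Otherwise we use a supercuspidal type that is trivial modulo $\varpi$, a device found for example in \cite{FS}. At each place $v$ of non-ordinary type, define a character of the pro-$p$ Iwahori subgroup by
\[\lambda_v\begin{pmatrix}a&b\\ \varpi_vc&d\end{pmatrix}=\psi_v(\bar b+\bar c).\]
Here $\varpi_v$ is a uniformizer and $\psi_v$ is a nontrivial additive character of the residue field. An irreducible smooth representation containing $\lambda_v$ contains a ramified simple stratum, so it is supercuspidal \cite[\S\S13--14]{BH}.

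Let $D$ be ramified at $\Sigma$ and infinity, with maximal level away from the non-ordinary places. The character $\lambda=\prod\lambda_v$ has order $p$ and is trivial on scalars, hence on all stabilizers. So the forms that transform by $\lambda$ and those that transform trivially have the same reduction modulo $\varpi$. We obtain a lift $\pi'$ containing $\lambda$, whose $T_w$-eigenvalues are congruent to those of $\pi$ outside $S$ and at the places of ordinary type.

At a non-ordinary place $v$, the representation $r_\iota(\pi')|_{G_{F_v}}$ is irreducible. As $v$ splits completely in $F(\rb)$, this shows that $r_\iota(\pi')$ is non-dihedral. Make a base change, split at $\Sigma$, after which $\pi'$ is unramified at these places. It is then non-ordinary there: a stable unramified line would be unique, and therefore stable under the original group $G_{F_v}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
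If $\rho$ is dihedral, it is induced from a de Rham character. By class field theory this comes from an algebraic Hecke character, whose automorphic induction is the required $\pi$. Assume then that $\rho$ is not dihedral. As in the previous proof, this is preserved by base change. We are free to make base changes and to twist by characters of finite order.

By (2) and (3), the character $\epsilon\det\rho$ has finite order and is totally even. The obstruction to its having a square root is therefore a class in $H^2(F,\{\pm1\})=\operatorname{Br}(F)[2]$ that vanishes at the real places. A base change kills this class. After a twist we may thus assume that $\det\rho=\epsilon^{-1}$.

By the local monodromy theorems, after another base change $\rho$ is semistable at every finite place, and $\rb$ is trivial at each place that divides $p$ or at which $\rho$ ramifies. Let $S$ be the set of these places. If the monodromy operator at $v\in S$ is nonzero, then $\rho|_{G_{F_v}}\cong\eta\otimes\sm1*0{\epsilon^{-1}}$ with $\eta^2=1$ and $\bar\eta=1$, so $\eta=1$. Give such $v$ the Steinberg type. The other places of $S$ divide $p$, and $\rho$ is crystalline there. Give each the type, ordinary or non-ordinary, that $\rho$ has. These types are preserved by base change.

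We are now in the setting of \S\ref{setup}. Apply Proposition \ref{residual}, and put $\rho_0=r_\iota(\pi)$ and $\rho_1=\rho$. After enlarging $\cO$ and conjugating, both are liftings of $\rb$ to $\cO$. Theorem \ref{lifting} and soluble descent finish the proof.
\end{proof}

\section{Application to Elliptic Curves}

\begin{proof}[Proof of Theorem \ref{curves}]
Let $E$ be such a curve and let $\rho=H^1(E_{\overline F},\overline{\Q}_7)$. The representation $\rb$ is odd and irreducible over $\F_7$, hence absolutely irreducible. If it remains absolutely irreducible on $G_{F(\zeta_7)}$, then $E$ is modular by \cite[Theorems 3 and 4]{FLHS}. Otherwise its restriction is a sum of two characters. These are distinct, since the projective image of $\rb$ cannot be cyclic. Finally $[F(\zeta_7):K]=3$, so Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{FLHS}
\bibitem[All]{All} P. Allen, \emph{Modularity of nearly ordinary 2-adic residually dihedral Galois representations}, Compos. Math. 150 (2014).
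\bibitem[BH]{BH} C. Bushnell and G. Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Springer, 2006.
\bibitem[CHT]{CHT} L. Clozel, M. Harris and R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES 108 (2008).
\bibitem[DT]{DT} A. Dotto and J. Thorne, \emph{On the modularity of residually reducible Galois representations of rank 2}, arXiv:2610.41764.
\bibitem[FKP]{FKP} N. Fakhruddin, C. Khare and S. Patrikis, \emph{Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. 170 (2021).
\bibitem[FS]{FS} J. Fintzen and S. W. Shin, \emph{Congruences of algebraic automorphic forms and supercuspidal representations}, Camb. J. Math. 9 (2021).
\bibitem[FLHS]{FLHS} N. Freitas, B. Le Hung and S. Siksek, \emph{Elliptic curves over real quadratic fields are modular}, Invent. Math. 201 (2015).
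\bibitem[Gee06]{Gee06} T. Gee, \emph{A modularity lifting theorem for weight two Hilbert modular forms}, Math. Res. Lett. 13 (2006).
\bibitem[Gee22]{Gee22} T. Gee, \emph{Modularity lifting theorems}, Essent. Number Theory 1 (2022).
\bibitem[Kal]{Kal} S. Kalyanswamy, \emph{Remarks on automorphy of residually dihedral representations}, arXiv:1607.04750.
\bibitem[KW]{KW} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture (II)}, Invent. Math. 178 (2009).
\bibitem[Kis07]{Kis07} M. Kisin, \emph{Modularity of 2-dimensional Galois representations}, Current Developments in Mathematics 2005, Int. Press, 2007.
\bibitem[Kis09]{Kis09} M. Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. 170 (2009).
\bibitem[Lan]{Lan} R. Langlands, \emph{Base change for $\GL(2)$}, Ann. of Math. Studies 96, 1980.
\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
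\bibitem[NT]{NT} J. Newton and J. Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023).
\bibitem[SW]{SW} C. Skinner and A. Wiles, \emph{Residually reducible representations and modular forms}, Publ. Math. IH\'ES 89 (1999).
\bibitem[Sno]{Sno} A. Snowden, \emph{On two dimensional weight two odd representations of totally real fields}, arXiv:0905.4266.
\bibitem[Tay06]{Tay06} R. Taylor, \emph{On the meromorphic continuation of degree two $L$-functions}, Doc. Math., Extra Vol. (2006).
\bibitem[Th16]{Th16} J. Thorne, \emph{Automorphy of some residually dihedral Galois representations}, Math. Ann. 364 (2016).
\bibitem[Th26]{Th26} J. Thorne, \emph{Towards the Fontaine--Mazur conjecture for $\GL_2$}, arXiv:2608.07186.
\bibitem[Wil]{Wil} A. Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. 94 (1988).
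\end{thebibliography}
\end{document}
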